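# Online weighted non-crossing matching: a short proof and the optimal deterministic ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyar, Kamali, Larsen, Lavasani, Li and Pankratov proved that the best deterministic competitive ratio for online non-crossing matching with weights in $[1,U]$ lies between $\Omega(2^{-2\sqrt{\log U}})$ and $O(2^{-\sqrt{\log U}})$. We give a shorter, self-contained proof of both bounds. The adversary uses one stopping rule, and the algorithm compares each weight with one threshold. The same arguments close the gap: the optimal ratio is $\Theta\big(\sqrt{\log U}\;2^{-\sqrt{2\log U}}\big)$.

## 1. Introduction

An even number of points arrive one at a time in the plane, no three collinear. Each point $p$ has a weight $w(p)\in[1,U]$, and $U$ is known in advance. A point is *free* if it has arrived and is currently unmatched. When $p$ arrives, the algorithm either *passes* it, leaving it free, or irrevocably matches it to a free point $q$. The segment $pq$ must not cross an earlier edge. The edge $e=pq$ has weight $w(e)=w(p)+w(q)$.

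Let $\mathrm{ALG}$ be the total matched weight and $W$ the total weight of all points. The offline optimum is $W$, since a shortest perfect matching has no crossings. An algorithm is *$\rho$-competitive* if $\mathrm{ALG}\ge\rho W-c$ on every input, where the constant $c$ may depend on $U$. Let $\rho(U)$ be the supremum of the ratios of deterministic algorithms. Logarithms are to base 2, and asymptotic notation refers to $U\to\infty$.

### Previous results

Bose, Carmi, Durocher, Kamali and Sajadpour [1] introduced the unweighted online problem and proved that $\rho(1)=2/3$. Boyar et al. [2] introduced weights. Their main result on bounded weights is the following.

**Theorem A** ([2, Theorems 3 and 7 of the arXiv version]).

1. $\rho(U)=O\big(2^{-\sqrt{\log U}}\big)$.
2. $\rho(U)=\Omega\big(2^{-2\sqrt{\log U}}\big)$, and the algorithm Wait-and-Match achieves this bound.

They leave closing the gap as an open problem. They also study randomization, revocation, collinear points and advice, which we do not treat. The later work of Li and Lin [3] concerns the unweighted problem. We know of no other proof of Theorem A and no improvement of it.

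### What is new

Sections 2–4 give a simpler proof of all of Theorem A, using no result of [2].

- **The adversary.** The proof in [2] has a preliminary phase with two possible outcomes. It then assigns regions to responsible chords and treats each region by one of two charging arguments. We repeat a single kind of round, which stops as soon as the algorithm has lost enough. One recurrence shows that the weights stay within $[1,U]$.
- **The algorithm.** The proof in [2] uses weight classes, typed edges, a search for a suitable partner, and three charging lemmas. Our algorithm has no classes and never inspects the weight of an earlier point. Its analysis is the single chain of inequalities (5). For completeness, Section 4 also derives the bound for Wait-and-Match itself in a few lines.

We keep several ideas from [2]: presenting increasing weights on a circle while moving to the smaller side, subdividing the plane into convex cells, matching along halving lines, and charging a cell to the edge that created it.

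The new adversary is also stronger than the old one, and a better choice of threshold matches it (Section 5).

**Theorem B.** $\displaystyle \rho(U)=\Theta\Big(\sqrt{\log U}\;2^{-\sqrt{2\log U}}\Big)$.

Throughout, let
$$a_i=2^{i(i+1)/2},\qquad\text{so that } a_0=1 \text{ and } a_i=2^i a_{i-1}.$$

## 2. The adversary

**Proposition 1.** Let $k\ge1$ and $U\ge a_k$, and put $C=\dfrac{2^k}{4(k+1)}$. For every deterministic algorithm and every $n$, some input of $2n$ points has $\mathrm{ALG}\le W/C+4U$. Hence $\rho(U)\le 4(k+1)/2^k$.

**Proof.** All points are placed at distinct positions on a circle. The algorithm's edges cut the disc into *faces*, each of which has an arc of the circle on its boundary. A new point can be matched only to a free point on the same face, and the match splits that face in two.

The adversary keeps a *reserve* face, initially the whole disc, on which all free points have weight 1. It repeats the following round, where $g$ denotes the weight matched so far in the current round.

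> **Start.** Put points of weight 1 on the reserve until the algorithm makes a match. Either one of the two parts becomes the new reserve. Call the other part $F$, and set $i=1$.
>
> **Loop.** While the free points on $F$ have total weight less than $Cg$, put a point of weight $a_i$ on $F$. If it is matched, replace $F$ by the part with fewer free points (breaking ties arbitrarily) and increase $i$ by 1.

*The weights never exceed $a_k$.* Number the matches of a round $0,1,2,\dots$. Match $j$ joins two points of weight at most $a_j$. So while the counter equals $i$,
$$g\le 2(a_0+\dots+a_{i-1})<4a_{i-1}.\tag{1}$$

For $i\ge1$, let $m_i$ be the number of free points on $F$ just before the arrival that produces match $i$. By the loop condition and (1), their total weight is less than $4Ca_{i-1}=4Ca_i/2^i$. In particular, $m_1<4C$. For $i\ge2$, fewer than $4C/2^i$ of these points have weight $a_i$. The others were already on $F$ just after match $i-1$, so there are at most $m_{i-1}/2$ of them. Therefore
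$$2m_1<8C,\qquad 2^i m_i<2^{i-1}m_{i-1}+4C\quad(i\ge2).$$
If match $k$ occurred, this would give $2^km_k<4C(k+1)=2^k$, so there would be no free point to match to. Hence match $k$ never occurs, and the counter never exceeds $k$.

*The ratio.* Cut the input off after $2n$ points. A finished round in which the algorithm gained $g$ abandons a face carrying free weight at least $Cg$. That face never receives another point, and different rounds abandon different faces. So the finished rounds gain at most $W/C$ in total. By (1), an unfinished last round gains less than $4U$.

Finally, $W\ge 2n$ is unbounded, so no ratio above $1/C$ is possible. ∎

Take the largest $k$ with $a_k\le U$. Then $\sqrt{2\log U}-2<k\le\sqrt{2\log U}$, so
$$\rho(U)=O\Big(\sqrt{\log U}\;2^{-\sqrt{2\log U}}\Big).\tag{2}$$
This implies Theorem A(1).

## 3. The algorithm

### Cells

We maintain disjoint open convex *cells*, starting with the whole plane. We match two points only if they lie in the same cell. The line through them then cuts that cell into two new cells, which we say the edge *creates*. Edges never cross, because a new edge lies inside a current cell and all older edges lie outside the current cells. By general position, every free or arriving point lies in a current cell.

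The *loss* of a cell is the total weight of the points passed in it between its creation and its splitting (or the end of the input). Points inherited from its parent are not counted. Suppose that the initial cell has loss at most $B$, and that every cell created by an edge $e$ has loss at most $Kw(e)$. Every point left unmatched was passed in some cell, and every edge creates two cells, so
$$W\le(2K+1)\,\mathrm{ALG}+B.\tag{3}$$
If $B$ does not depend on the input, the algorithm is therefore $1/(2K+1)$-competitive.

### Halving partners

We use a standard fact. If $p$ arrives in a cell with $m\ge1$ free points, then one of them, $q$, is a *halving partner*: each side of the line $pq$ contains at least $h=\lfloor(m-1)/2\rfloor$ of the others.

To see this, rotate a directed line about $p$, and let $L$ count those of the $m$ points that lie on its left. The count changes by one whenever the line sweeps over a point, and a half-turn replaces $L$ by $m-L$. So $L$ takes values both below and above $m/2$, and at some moment it steps between $h$ and $h+1$. The line then passes through a point $q$, with $h$ points on its left and $m-1-h\ge h$ on its right.

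### The threshold rule

Fix a positive decreasing function $f$ on $(0,\infty)$ with $f(4)\ge U$.

> When $p$ arrives in a cell with $m$ free points, pass it if $w(p)\le f(m+4)$. Otherwise match it to a halving partner.

The rule always passes when $m=0$, so it is well defined.

**Proposition 2.** The threshold rule is $1/(2K+1)$-competitive provided that
$$\int_{x/2}^\infty f(t)\,dt\le K\big(1+f(x)\big)\qquad\text{for all }x>0.\tag{4}$$

**Proof.** Call $m+4$ the *size* of a cell with $m$ free points. Each pass raises the size by one.

Suppose an edge $e$ is made in a cell of size $x$. Its new endpoint weighs more than $f(x)$, and its other endpoint weighs at least 1. Each cell created by $e$ starts with at least $(x-4)/2-1$ free points, and so with a size $y\ge x/2+1$. The loss of that cell is thus at most
$$f(y)+f(y+1)+\cdots\;\le\;\int_{x/2}^\infty f\;\le\;K\big(1+f(x)\big)\;\le\;Kw(e).\tag{5}$$
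The initial cell has loss at most $B=\int_3^\infty f$, which is finite by (4). Now apply (3). ∎

A power law satisfies (4). For $b>0$ and $j\ge2$,
$$\int_{x/2}^\infty (b/t)^j\,dt=\frac{2^{j-1}b}{j-1}\,(b/x)^{j-1}.\tag{6}$$
For $U>2$, take
$$k=\lceil\sqrt{\log U}\,\rceil\ge 2,\qquad b=4U^{1/k},\qquad f(x)=(b/x)^k.$$
Then $f(4)=U$. Since $z^{k-1}\le1+z^k$ for all $z>0$, identity (6) gives (4) with
$$K=2^{k-1}b=2^{k+1}U^{1/k}\le 4\cdot2^{2\sqrt{\log U}}.\tag{7}$$
Hence $\rho(U)=\Omega\big(2^{-2\sqrt{\log U}}\big)$. Both bounds on $\rho(U)$ in Theorem A are now proved.

## 4. Wait-and-Match

This section is needed only because Theorem A(2) names a particular algorithm.

Let $k=\lceil\sqrt{\log U}\,\rceil$ and $r=U^{1/k}$. A point of weight $w$ has *type* $\lfloor\log_r w\rfloor\in\{0,\dots,k\}$. The type of an edge is the larger type of its endpoints. Wait-and-Match maintains cells as above. It allows an edge of type $j$ if both cells that the edge would create contain at least $2^{k-j}-1$ free points. It matches the arriving point whenever some edge is allowed, preferring heavier partners.

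Suppose a point of type $i$ is passed in a cell with $m$ free points. Then $m+1<2^{k-i+1}$, since otherwise the edge to a halving partner would be allowed. Each pass increases $m$, so every cell sees fewer than $2^{k+1}$ passes.

If the cell was created by an edge $e$ of type $j$, then also $m+1\ge2^{k-j}$. Hence $i\le j$, and the passed point weighs less than $r^{j+1}\le r\,w(e)$.

So (3) holds with $B=2^{k+1}U$ and $K=2^{k+1}r$, the same $K$ as in (7). This completes the proof of Theorem A. ∎

## 5. Closing the gap

To match (2), we change only the function $f$. By (6), integration turns each power of $b/x$ into a multiple of the previous power. We add up several powers, with coefficients chosen to make all these multipliers equal.

**Proposition 3.** If $k\ge2$ and $U\le a_k$, then $\rho(U)\ge\dfrac1{1+2^{k+6}/k}$.

**Proof.** Put $b=2^{k+4}/k$ and define
$$f_j(x)=(j-1)!\;2^{-j(j-1)/2}\,(b/x)^j,\qquad f=f_2+\dots+f_k.$$
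By (6), $\int_{x/2}^\infty f_j=b\,f_{j-1}(x)$ for $j\ge2$. Also $f_1\le1+f_1^2/2=1+f_2\le 1+f$. Therefore
$$\int_{x/2}^\infty f\;\le\; b\big(f_1(x)+f(x)\big)\;\le\;2b\big(1+f(x)\big),$$
which is (4) with $K=2b$.

It remains to check that $f(4)\ge U$. We have $(k-1)!\ge(k/4)^k$ by induction. Indeed, this holds for $k=1$, and going from $k$ to $k+1$ multiplies the left side by $k$ and the right side by $\frac k4(1+\frac1k)^{k+1}\le k$. Hence
$$f(4)\ge f_k(4)\ge 2^{-k(k-1)/2}\,(kb/16)^k=2^{k(k+1)/2}=a_k\ge U.$$
Proposition 2 now gives the ratio $1/(1+4b)$, as claimed. ∎

The least $k$ with $a_k\ge U$ equals $\sqrt{2\log U}+O(1)$. So Proposition 3 gives
$$\rho(U)=\Omega\Big(\sqrt{\log U}\;2^{-\sqrt{2\log U}}\Big).$$
Together with (2), this proves Theorem B. ∎
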